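\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\KK}{\mathbb K}
\newcommand{\Sp}{\mathbb S^{N-1}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\sN}{\mathsf N}
\newcommand{\sT}{\mathsf T}
\newcommand{\sS}{\mathsf S}
\newcommand{\X}{\mathfrak X}
\newcommand{\vol}{\operatorname{vol}}

\title{The Maximal Deviation of Nonparametric Ridge Estimators\\ Across Bandwidths and Dimensions}
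\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We find the asymptotic distribution of the Hausdorff distance, and of its weighted versions, between an $r$-dimensional ridge of a density on $\R^d$ and its plug-in kernel estimator. The result holds for all $1\le r<d$, and the ridge may contain critical points. It covers the bandwidths from the consistency threshold $nh^{d+4}/\log n\to\infty$ up to the rate-optimal order. The normalizing constants undergo a transition at $nh^{d+6}\asymp1$, which we compute in closed form in codimension one. As a consequence, the limit theorem of Qiao and Polonik (2016) for planar filaments is extended to $nh^6/(\log n)^3\to\infty$, and in this range its original centering is correct if and only if $nh^8\to\infty$. The proof counts those peaks of a stationary Gaussian field that produce a distant zero of the estimated ridge equation.
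\end{abstract}

\section{Introduction}

A ridge of a probability density is a curve or surface on which the density is locally maximal in the directions of strongest concavity. One-dimensional ridges, or filaments, are used to model the cosmic web, fault lines and networks of vessels. A ridge is commonly estimated by the corresponding ridge of a kernel density estimator $\hat f$ with bandwidth $h$. This paper asks how far, at worst, the estimate strays from its target. We use the definition of Eberly (1996).

\begin{definition}[ridge points]
Fix $1\le r<d$. For a symmetric $d\times d$ matrix $H$ with eigenvalues $\lambda_1\ge\dots\ge\lambda_d$ and $\lambda_r>\lambda_{r+1}$, let $\Pi(H)$ be the orthogonal projection onto the span of the eigenvectors of $\lambda_{r+1},\dots,\lambda_d$. A point $x$ is a ridge point of $f$ if $\nabla^2f(x)$ satisfies $\lambda_{r+1}<\min(\lambda_r,0)$ and
\[
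F(x):=\Pi(\nabla^2f(x))\,\nabla f(x)=0 .
\]
\end{definition}

Qiao and Polonik (2016) treated $d=2$. They paired true and estimated filament points through integral curves of the second eigenvector of the Hessian, and proved a Gumbel limit for the largest standardized distance, in the manner of Bickel and Rosenblatt (1973). They assume $nh^8/(\log n)^3\to\infty$. This makes the third derivatives of $\hat f$ consistent, although a ridge is defined by two derivatives only. They also assume $nh^9=O(1)$, which excludes the optimal bandwidths, and that the filament contains no critical point of $f$, which excludes all closed filaments.

Genovese et al.\ (2014) and Qiao and Polonik (2025) give the upper bound $h^2+\{\log n/(nh^{d+4})\}^{1/2}$ for the order of the Hausdorff error, and Qiao (2026) does so for a dynamical variant of the ridge. Chen et al.\ (2015) give a Gaussian approximation and a bootstrap for the Hausdorff distance to the one-dimensional ridge of $\E\hat f$, when $nh^{d+8}/\log n\to\infty$. As Qiao (2023) points out, they consider the scenario in which the gradient, not the Hessian, determines the error. The closest work in general dimension is Qiao (2021), which obtains a Gumbel limit for the \emph{vertical} deviation, that is, the standardized size of the estimate of $F$ on the target ridge. Critical points are treated separately there. Qiao (2023) bootstraps the vertical deviation under weaker assumptions. The vertical deviation yields confidence regions, but it does not involve the location of the estimated ridge.

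We prove results of three kinds:
\begin{itemize}
\item[(i)] a limit law for weighted Hausdorff distances in every dimension and codimension, with critical points allowed (Theorems~\ref{main} and~\ref{flat});
\item[(ii)] explicit normalizing constants (Proposition~\ref{const} and Theorem~\ref{explicit});
\item[(iii)] the limit law of the statistic of Qiao and Polonik (2016) on both sides of the threshold $nh^8\asymp1$ (Theorem~\ref{planar}).
\end{itemize}
For a ridge without critical points the main result reads as follows.

\medskip
{\em If $nh^{d+4}/\log n\to\infty$ and $nh^{d+8}=O(\log n)$, then the weighted Hausdorff distance $\Delta_n$ satisfies
\[
\sup_{t>0}\big|P(\Delta_n\le t)-e^{-\Psi_n(t)}\big|\to0,
\]
where $\Psi_n$ is the deterministic finite-dimensional integral (\ref{Psi}).}
\medskip

{\em Discussion:} (a) At the lower end of this range the error ceases to tend to zero. At the upper end the bias and the stochastic error are of the same order.

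(b) If $nh^{d+6}$ is bounded, the derivative of the estimated ridge equation is inconsistent, and the estimated ridge need not be a graph over the true one. Theorems on extremes of fields indexed by the ridge, such as that of Qiao and Polonik (2018), then no longer apply. We work in the ambient space instead, and compute the volume of the set of positions from which a high peak of the noise produces a distant ridge point. The quadratic model of a high peak goes back to Lindgren (1972), and the view of extremes as Poisson clumps is that of Aldous (1989).

Section 2 defines the estimator and the quantities in the limit law. Section 3 states the results, Section 4 summarizes them and their limits, and Section 5 contains the proofs.

\section{Notation and definition of the estimators}

Put $k=d-r$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $\nabla$ for gradients and Jacobians, and $\phi,\Phi$ for the standard normal density and distribution function.

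\medskip\noindent{\bf The ridge.} Let $\Pi_x=\Pi(\nabla^2f(x))$. At a ridge point the range of $\nabla F(x)$ lies in that of $\Pi_x$. Let $\cM$ be the set of ridge points at which $\nabla F(x)$ has the full rank $k$. Where $f$ is $C^4$, this is a $C^2$ manifold with tangent space $\sT_x=\ker\nabla F(x)$ and normal space $\sN_x$. Let $P_x$ be the projection onto $\sN_x$. Let $B(x)$ be the restriction of $\nabla F(x)$ to $\sN_x$, an isomorphism onto the range of $\Pi_x$. The target is a compact piece $\cL\subset\cM$, and integrals over $\cL$ are with respect to surface measure.

\medskip\noindent{\bf The estimator.} For an iid sample $X_1,\dots,X_n$ from $f$ let
\[
\hat f(y)=\frac1{nh^d}\sum_{i=1}^nK\Big(\frac{y-X_i}h\Big),\qquad f_h=\E\hat f .
\]
Fix a sufficiently small $\delta_0>0$. Points of the normal tube of radius $\delta_0$ are written uniquely as $y=x+\nu$ with $x\in\cM$ and $\nu\in\sN_x$. For a field of $d\times d$ weight matrices $W(x)$ put
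\begin{gather*}
\hat\cL=\{x+\nu:\ x\in\cL,\ |\nu|\le\delta_0,\ x+\nu\text{ is a ridge point of }\hat f\},\\
\Delta_n=\sup\{|W(x)\nu|:\ x+\nu\in\hat\cL\}.
\end{gather*}
For $W=I$ this is the Hausdorff distance $d_H(\hat\cL,\cL)$ with probability tending to one (Lemma~\ref{fixed}). The relevant scales are
\[
\sigma=(nh^{d+4})^{-1/2},\qquad \epsilon=\sigma/h=(nh^{d+6})^{-1/2},\qquad u=\big[2\log\{h^{-r}(1+\epsilon)^k\}\big]^{1/2}.
\]

\noindent{\bf The pointwise model.} Let $d^2K$ be the vector of the $N=d(d+1)/2$ second partial derivatives of $K$, and let $\KK=(\int d^2K\,d^2K^T)^{-1/2}d^2K$. Let $\sS$ be the linear map from $\R^N$ onto the symmetric matrices with $\sS\KK=\nabla^2K$. For $j\in\R^N$ with $|j|=O(u)$, define $\nu_n(x,j)$ as the unique $\nu\in\sN_x$ with $|\nu|\le\delta_0$ such that
\begin{equation}\label{nu}
F_{n,j}(x+\nu)=0,\qquad\text{where } F_{n,j}(y)=\Pi\big(\nabla^2f_h(y)+\sigma\sqrt{f(y)}\,\sS j\big)\nabla f_h(y).
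\end{equation}
This is the displacement of the ridge at $x$ when the standardized noise in the Hessian is frozen at the value $j$. To first order, $\nu_n(x,j)$ equals $h^2m(x)+\sigma A(x)j$, where
\[
A(x)j=-\sqrt{f}\,B^{-1}\,\Pi'[\sS j]\nabla f,\qquad m(x)=-B^{-1}\big\{\Pi'[\nabla^2b]\nabla f+\Pi_x\nabla b\big\}.
\]
Here all terms are evaluated at $x$, $\Pi'$ is the derivative of $\Pi$ at $\nabla^2f(x)$, and $b(y)=\frac12\int z^T\nabla^2f(y)z\,K(z)\,dz$. In terms of orthonormal eigenvectors $v_i$ of $\nabla^2f(x)$,
\begin{equation}\label{dPi}
\Pi'[H]\nabla f=\sum_{i>r}(v_i^THg_i)\,v_i,\qquad g_i=\sum_{l\le r}\frac{v_l^T\nabla f}{\lambda_i-\lambda_l}\,v_l .
\end{equation}
So $A(x)=0$ at critical points. At all other points $A(x)$ maps onto $\sN_x$ (Section~\ref{sec-const}).

\medskip\noindent{\bf The cluster constant.} For a white noise $\mathbb W$ on $\R^d$, let
\[
J(z)=\int\KK(z-z')\,d\mathbb W(z'),\qquad\Gamma=\nabla J(0)\in\R^{N\times d}.
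\]
For $q\in\R^d$ and $w\in\Sp$ put
\[
\Lambda[q]=\E\,\Gamma q(\Gamma q)^T,\qquad\Lambda_w=\E\,\Gamma^Tww^T\Gamma,\qquad G_w=\Gamma-\E(\Gamma\mid\Gamma^Tw),
\]
and $Q_w(q)=G_wq-\frac12\Lambda[q]w$. These depend only on $K$. Note that $w^TQ_w(q)=-\frac12q^T\Lambda_wq$. With $\vol$ denoting Lebesgue measure on $\sN_x$, define
\begin{equation}\label{C}
\cC_\epsilon(x,w)=\frac{\sqrt{\det\Lambda_w}}{(2\pi)^{d/2}}\int_0^\infty e^{-s}\,\E\vol\big\{\epsilon A(x)Q_w(q)-P_xq:\ q^T\Lambda_wq\le2s\big\}\,ds .
\end{equation}
Finally, with $Z$ standard normal in $\R^N$, let
\begin{equation}\label{Psi}
\Psi_n(t)=h^{-r}\int_\cL\E\Big[|Z|^r\,\cC_\epsilon\big(x,Z/|Z|\big)\,\mathbf 1\big\{|Z|\le2u,\ |W(x)\nu_n(x,Z)|>t\big\}\Big]dx .
\end{equation}

\section{Main Results}

\subsection{Assumptions and their discussion}

\begin{itemize}
\item[({\bf F}1)] $f$ is positive and $C^4$ in a neighborhood of $\cL$. If $nh^{d+8}$ is unbounded, its fourth derivatives are H\"older continuous there.
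\item[({\bf F}2)] $\cL$ is a compact $r$-dimensional submanifold of $\cM$ with a $C^1$ boundary, possibly empty.
\item[({\bf F}3)] $\nabla f$ does not vanish identically on $\cL$.
\item[({\bf K}1)] $K$ is supported in the unit ball and has H\"older continuous fourth derivatives on $\R^d$. Moreover $\int K=1$ and $\int zK(z)\,dz=0$.
\item[({\bf W}1)] $W$ is Lipschitz on $\cL$, and $W(x)$ is injective on $\sN_x$.
\item[({\bf H}1)] $nh^{d+4}/\log n\to\infty$ and $nh^{d+8}=O(\log n)$.
\item[({\bf H}2)] If $\cL$ contains a critical point of $f$, then $nh^{d+8}=o(\log n)$.
\end{itemize}

\noindent{\bf Discussion of the assumptions.}

1. Assumption ({\bf H}1) implies $u^2\asymp\log(1/h)\asymp\log n$, $\sigma u\to0$ and $h^2=O(\sigma u)$. Assumption ({\bf H}2) still admits $h\asymp n^{-1/(d+8)}$, the order that is optimal in mean square.

2. The case left out by ({\bf F}3) is the subject of Theorem~\ref{flat}. Allowing critical points matters. Suppose a planar filament is closed and transversal to $v_2$. At the maximum of $f$ on it, $\nabla f$ is orthogonal both to the tangent and to $v_2$, so it vanishes.

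3. The only spectral gap required is $\lambda_r>\lambda_{r+1}$. The kernel need not be symmetric or nonnegative, and conditions (K3) and (K4) of Qiao and Polonik (2016) are not needed. They ask only for bounded fourth derivatives, so our H\"older condition is slightly stronger. It holds for their example $c(1-|z|^2)_+^5$.

\subsection{Ridge estimation}

\begin{theorem}\label{main}
Under ({\bf F}1)--({\bf F}3), ({\bf K}1), ({\bf W}1), ({\bf H}1) and ({\bf H}2),
\[
\sup_{t>0}\big|P(\Delta_n\le t)-\exp\{-\Psi_n(t)\}\big|\to0 .
\]
\end{theorem}

\begin{corollary}\label{cor}
Under the same assumptions,
\[
\Delta_n=(1+o_p(1))\max_{x\in\cL,\,|v|\le1}\big|W(x)\{h^2m(x)+\sigma uA(x)v\}\big| .
\]
If $nh^{d+8}=o(\log n)$, put $s_*=\max_\cL\|WA\|$ and $t_n=\inf\{t:\Psi_n(t)\le1\}$. Then for all $z\in\R$,
\[
P\big(\Delta_n\le t_n+\sigma s_*z/u\big)\to\exp(-e^{-z}).
\]
\end{corollary}

In particular, if $h=n^{-a}$ with $1/(d+8)\le a<1/(d+4)$, then
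\[
\frac{nh^{d+4}}{\log n}\,d_H(\hat\cL,\cL)^2\ \to\ \big[2ra+k\{(d+6)a-1\}_+\big]\max_\cL\|A\|^2\quad\text{in probability.}
\]
The bracket equals $2ra$ up to $a=1/(d+6)$, and tends to $2da$ as $a\uparrow1/(d+4)$. Thus the effective dimension of the problem grows from $r$ to $d$. No condition is imposed on the set where $\|A\|$ is maximal.

\subsection{Explicit constants}

Define
\[
\chi(a)=\Phi(a)+\phi(a)/a,\qquad a>0 .
\]
This function decreases strictly from $\infty$ to $1$. The expression $a\chi(a)$ is familiar from the curve-crossing formula of Cram\'er and Leadbetter (1967).

\begin{proposition}\label{const}
Assume ({\bf F}1), ({\bf F}2) and ({\bf K}1).
\begin{itemize}
\item[(a)] The function $(1+\epsilon)^{-k}\cC_\epsilon(x,w)$ extends continuously to $(x,w,\epsilon)\in\cL\times\Sp\times[0,\infty]$. It is positive if $\epsilon<\infty$ or $\nabla f(x)\ne0$.
\item[(b)] $\cC_0(x,w)=(2\pi)^{-r/2}\det(\Lambda_w|_{\sT_x})^{1/2}$, where $\Lambda_w$ is restricted as a quadratic form.
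\item[(c)] Let $k=1$ and $\nabla f(x)\neq0$. Let $\mathbf n_x$ be a unit normal and $w=\pm w_x$, where $w_x=A(x)^T\mathbf n_x/\|A(x)\|$. Then
\[
\cC_\epsilon(x,w)=\cC_0(x,w)\,\chi\big(\alpha(x)/\epsilon\big),\qquad\alpha(x)=(\mathbf n_x^T\Lambda_w^{-1}\mathbf n_x)^{1/2}/\|A(x)\| .
\]
\end{itemize}
\end{proposition}

For standardizing weights, and slightly inside the range ({\bf H}1), the centering has the classical form.

\begin{theorem}\label{explicit}
Assume ({\bf F}1), ({\bf F}2), ({\bf K}1), ({\bf W}1), $nh^{d+4}/(\log n)^3\to\infty$ and $nh^{d+8}\log n\to0$. Suppose that $\|WA\|\le1$ on $\cL$, and that the set $\cL_1$ where $WA$ has $k$ singular values equal to $1$ has positive measure. Let $S_x$ be the unit sphere of the row space of $A(x)$, with counting measure if $k=1$. Put
\[
D_n=\frac{h^{-r}}{(2\pi)^{k/2}}\int_{\cL_1}\int_{S_x}\cC_\epsilon(x,w)\,dw\,dx,\qquad\ell_n=\sqrt{2\log D_n}.
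\]
Then for all $z\in\R$,
\[
P\Big(\sqrt{nh^{d+4}}\,\Delta_n\le\ell_n+\frac{z+(d-2)\log\ell_n}{\ell_n}\Big)\to\exp(-e^{-z}).
\]
\end{theorem}

Without critical points one can take $W=(AA^T)^{-1/2}$ on $\sN_x$, and then $\cL_1=\cL$. This weight is infinite at critical points. If there are any, one first raises the eigenvalues of $AA^T$ to a fixed small positive floor. The theorem then still bounds the deviation along the whole ridge.

\subsection{Deviation along integral curves}

Let $d=2$. We recall the statistic of Qiao and Polonik (2016). Let $V=\mathsf G(\nabla^2f)$ and $\hat V=\mathsf G(\nabla^2\hat f)$, where $\mathsf G$ is a smooth nonvanishing choice of second eigenvector near the Hessians concerned. Let $\X_{x_0}$ and $\hat\X_{x_0}$ be the integral curves of $V$ and $\hat V$ starting at $x_0$. Let $\theta_{x_0}$ and $\hat\theta_{x_0}$ be times of least modulus at which they meet a ridge point of $f$ and of $\hat f$, respectively. With $\mathcal G=\{\X_x(t):x\in\cL,\ |t|\le a^*\}$, the statistic is
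\[
T_n=\sqrt{nh^6}\sup_{x_0\in\mathcal G}\big|g(\X_{x_0}(\theta_{x_0}))\big|\,\big|\hat\X_{x_0}(\hat\theta_{x_0})-\X_{x_0}(\theta_{x_0})\big|,
\qquad|g|=\frac{|\mathbf n^TV|}{|V|\,\|A\|}.
\]
The last formula expresses their weight $g$ in our notation. We need one more assumption.
\begin{itemize}
\item[({\bf F}4)] On $\cL$ we have $\nabla f\ne0$ and $\mathbf n^TV\neq0$. For $x\in\cL$ and $0<|t|\le2a^*$, the point $\X_x(t)$ lies in an open set where $f$ is positive and $C^4$ and $\lambda_1>\lambda_2$. It does not satisfy both $V^T\nabla f=0$ and $\lambda_2\le0$.
\end{itemize}
This corresponds to their conditions (F2), (F3) and (F5)--(F7). For small $a^*$, its first sentence implies the rest.

\begin{theorem}\label{planar}
Let $d=2$. Assume ({\bf F}1), ({\bf F}2), ({\bf F}4), ({\bf K}1), $nh^6/(\log n)^3\to\infty$ and $nh^{10}\log n\to0$. With $\mathbf t_x$ a unit tangent, put $\omega(x)=(\mathbf t_x^T\Lambda_{w_x}\mathbf t_x)^{1/2}$ and
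\[
D_n'=\frac1{2\pi h}\int_\cL\omega(x)\,\chi\big(\sqrt{nh^8}\,\alpha(x)\big)\,dx .
\]
Then for all $z\in\R$,
\[
P\Big(T_n<\sqrt{2\log D_n'}+\frac z{\sqrt{2\log D_n'}}\Big)\to\exp(-2e^{-z}).
\]
\end{theorem}

The threshold of Qiao and Polonik (2016) is $b_h(z)=\sqrt{2\log h^{-1}}+(z+c)/\sqrt{2\log h^{-1}}$, with $c=\log\{(2\pi)^{-1}\int_\cL\omega\}$. If $nh^8\to\varsigma\in[0,\infty]$, then Theorem~\ref{planar} gives
\[
P(T_n<b_h(z))\to\exp(-2\bar\chi e^{-z}),\qquad\bar\chi=\int_\cL\omega\,\chi(\sqrt\varsigma\,\alpha)\Big/\int_\cL\omega .
\]
So, within this range, their formula holds exactly when $nh^8\to\infty$. It overstates the coverage if $\varsigma$ is finite, and the coverage tends to zero if $\varsigma=0$.

\subsection{Flat ridges}

If $\nabla f=0$ on all of $\cL$, the noise in the gradient dominates, as in Chen et al.\ (2015) and case (b) of Qiao (2023).

\begin{theorem}\label{flat}
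Assume ({\bf F}1), ({\bf F}2), ({\bf K}1), ({\bf W}1) and $\nabla f=0$ on $\cL$. Let $nh^{d+4}/(\log n)^3\to\infty$ and $nh^{d+6}=O(\log n)$. In Section 2 replace $d^2K$ and $\nabla^2K$ by $\nabla K$, so that $N=d$. Replace $\sigma$ by $\sigma'=(nh^{d+2})^{-1/2}$, also in $\epsilon$ and $u$, and put
\[
A(x)j=-\sqrt{f(x)}\,B(x)^{-1}\Pi_x\sS j,\qquad\nu_n(x,j)=-B(x)^{-1}\Pi_x\nabla f_h(x)+\sigma'A(x)j .
\]
Then the conclusion of Theorem~\ref{main} holds.
\end{theorem}

\section{Summary and outlook}

The largest distance between a ridge and its kernel estimator is governed by a Poisson number of peaks of the noise in the Hessian. This description holds in every codimension, in the presence of critical points, and down to the consistency threshold.

Some cases remain open. When $nh^{d+4}=O((\log n)^3)$, our centering is given through (\ref{nu}) and not in closed form, and we have not treated flat ridges or the statistic $T_n$ there. We have not considered bandwidths beyond ({\bf H}1)--({\bf H}2), where the bias can dominate, or self-intersections of the ridge. The constants depend on $f$, and confidence statements would require estimating them.

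\section{Proofs}

We abbreviate ``with probability tending to one'' to w.h.p. The constants $c,C>0$ do not depend on $n$ and may change from line to line. Terms $o(\cdot)$ and $O(\cdot)$ are uniform in all other variables. We use Borell's inequality (Ledoux and Talagrand, 1991): a centered Gaussian element $\xi$ of a separable Banach space satisfies $P(\|\xi\|>\E\|\xi\|+a)\le e^{-a^2/(2\varsigma^2)}$, where $\varsigma^2$ is the largest variance of a functional of norm one.

\subsection{The Gaussian field}

\begin{lemma}\label{cov}
The partial derivatives of $K$ of order at most four are linearly independent. The field $J$ is stationary with $C^2$ paths, and its restrictions to sets at distance at least $2$ are independent. The covariance $R(z)=\E J(z)J(0)^T$ is even and $C^4$, and
\[
R(z)=I-\tfrac12\Lambda[z]+O(|z|^3),\qquad\Lambda_w\ge cI,\qquad\|R(z)\|\le1-c|z|^2\quad(|z|\le5).
\]
In particular, $J(0)$ and $\nabla J(0)$ are independent.
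\end{lemma}

\begin{proof}
The Fourier transform $\tilde K$ is entire and not identically zero, so no nonzero polynomial annihilates it. This gives the linear independence, and hence $w^T\Lambda[q]w=q^T\Lambda_wq\ge c|q|^2$. The smoothness and independence statements follow from ({\bf K}1) and Kolmogorov's continuity criterion. The entries of the spectral density are even real polynomials times $|\tilde K|^2$. So $R$ is even and symmetric, and the expansion follows.

If $\|R(z)\|=1$, then equality in the Cauchy--Schwarz inequality gives $w_1^T\KK(\cdot+z)=w_2^T\KK$ for some unit vectors $w_1,w_2$. After a Fourier transform, $\xi\mapsto e^{iz^T\xi}$ is a ratio of polynomials, so $z=0$. The bound on $\|R\|$ now follows from the expansion and compactness.
\end{proof}

\begin{lemma}\label{coupling}
Assume ({\bf K}1) and ({\bf H}1). Let $\mathcal O$ be a compact set near which $f$ is positive and $C^1$. For each $n$, the sample and $J$ can be constructed so that w.h.p., for all $y\in\mathcal O$,
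\begin{gather*}
\big\|\nabla^2\hat f(y)-\nabla^2f_h(y)-\sigma\sqrt{f(y)}\,\sS J(y/h)\big\|\le\sigma h^{1/(2d)},\\
|\nabla\hat f(y)-\nabla f_h(y)|\le C\sigma hu,\qquad|J(y/h)|\le C_1u .
\end{gather*}
\end{lemma}

\begin{proof}
The second bound follows from Bernstein's inequality on a grid with polynomially many points, and the third from Borell's inequality. For the first, write $\nabla^2\hat f-\nabla^2f_h=\sigma\sS\hat J$, where
\[
\hat J(y)=(nh^d)^{-1/2}\sum_{l=1}^n\big\{\KK((y-X_l)/h)-\E\KK((y-X_l)/h)\big\}.
\]
Partition a neighborhood of $\mathcal O$ into cubes $O_i$ of side $h^{1+1/d}$, with centers $c_i$, probabilities $p_i$ and counts $n_i$. Moving $X_l$ to the center of its cube changes $\KK((y-X_l)/h)$ by at most $Ch^{1/d}\mathbf 1\{|X_l-y|\le Ch\}$. By Bernstein's inequality again, uniformly in $y$,
\[
\hat J(y)=(nh^d)^{-1/2}\sum_i\KK((y-c_i)/h)(n_i-np_i)+O_p(h^{1/d}u).
\]

By Koml\'os et al.\ (1975), the uniform empirical process can be coupled to a Brownian bridge with uniform error $O_p(n^{-1/2}\log n)$. Apply this to consecutive intervals of lengths $p_i$. We get
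\[
\max_i\big|n_i-np_i-\sqrt n(\xi_i-p_i\xi)\big|=O_p(\log n),
\]
with independent $\xi_i\sim N(0,p_i)$ and $\xi\sim N(0,1)$. The sum over $i$ has $O(1/h)$ nonzero terms, and $nh^d\ge h^{-4}$. So the coupling error contributes $O_p(h\log n)$. The terms $p_i\xi$ contribute $O_p(h^{d/2})$.

Choose $\mathbb W$ so that $\xi_i=(p_i/|O_i|)^{1/2}h^{d/2}\,\mathbb W(O_i/h)$. Then
\[
h^{-d/2}\sum_i\KK((y-c_i)/h)\,\xi_i-\sqrt{f(y)}\,J(y/h)
\]
is a centered Gaussian field with standard deviation $O(h^{1/d})$. Its increments have standard deviation $O(|y-y'|/h)$. By Dudley's entropy bound its supremum is $O_p(h^{1/d}u)$.
\end{proof}

\subsection{A fixed-point equation for the estimated ridge}

Take $C_1\ge2$ as in Lemma~\ref{coupling} and a large constant $C_0$. Let
\[
\cU=\{x+\nu:\ x\in\cL,\ |\nu|\le C_0\sigma u+2h\}.
\]

\begin{lemma}\label{fixed}
Assume ({\bf F}1), ({\bf F}2), ({\bf K}1) and ({\bf H}1). For large $n$, $x,x'\in\cL$ and $|j|\le C_1u$, the vector $\nu_n(x,j)$ is well defined, $|\nu_n(x,j)|\le C_0\sigma u/2$, and the following hold.
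\begin{itemize}
\item[(A1)] $\nu_n(x,0)=h^2\{m(x)+o(1)\}$ and $\nabla_j\nu_n(x,j)=\sigma\{A(x)+O(\sigma u+h)\}$.
\item[(A2)] $|\nu_n(x,j)-\nu_n(x',j)|=o(\sigma/h)\,|x-x'|$.
\item[(A3)] W.h.p., all points of $\hat\cL$ have $|\nu|\le C_0\sigma u$, and $y=x+\nu\in\cU$ belongs to $\hat\cL$ if and only if
\begin{equation}\label{fp}
\nu=\nu_n(x,J(y/h))+e(y).
\end{equation}
Here $e(y)\in\sN_x$ is continuous in $y$ and has a deterministic bound of order $o(\sigma/u)$.
\end{itemize}
Moreover, if $W=I$, then $\Delta_n=d_H(\hat\cL,\cL)$ w.h.p.
\end{lemma}

\begin{proof}
Near $\cL$, Taylor's formula gives $f_h-f=h^2b+o(h^2)$ in $C^2$. It also gives $\rho_n:=\sup\|\nabla^3(f_h-f)\|=O(h\,\omega_4(h))$, where $\omega_4$ is the modulus of continuity of the fourth derivatives. By ({\bf F}1) and ({\bf H}1), $\rho_n=o(\sigma/h)$. Also $F_{n,j}-F$ is $O(\sigma u)$ in $C^0$ and $O(\sigma u+\rho_n)$ in $C^1$.

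For small $\delta_0$, the projection $\Pi_x$ is injective on the range of $\Pi(H)$ for all the matrices $H$ involved. So (\ref{nu}) is equivalent to $\Pi_xF_{n,j}(x+\nu)=0$. The map $\nu\mapsto\nu-B(x)^{-1}\Pi_xF_{n,j}(x+\nu)$ is a contraction of the ball $|\nu|\le\delta_0$, and it moves the origin by $O(\sigma u)$. This gives existence, uniqueness and the bound on $\nu_n$. Expansion at $j=0$ and implicit differentiation in $j$ give (A1).

For (A2), use a local $C^1$ frame of the normal bundle, and differentiate $\Pi_xF_{n,j}(x+\nu)$ along $\cM$ with the coordinates of $\nu$ fixed. We have $F(x)=0$, $\nabla F(x)\sT_x=0$ and $F\in C^2$. So the derivative is $O(|\nu|+\sigma u+\rho_n)$, which is $o(\sigma/h)$ at $\nu=\nu_n$. Implicit differentiation gives (A2).

For (A3), note that w.h.p.\ $\nabla^2\hat f$ satisfies the eigenvalue conditions throughout the tube. With $j=J(y/h)$, Lemma~\ref{coupling} gives
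\[
\Pi_x\Pi(\nabla^2\hat f(y))\nabla\hat f(y)=\Pi_xF_{n,j}(y)+O(\sigma h^{1/(2d)})=\bar B\,\{\nu-\nu_n(x,j)\}+O(\sigma h^{1/(2d)}).
\]
Here $\bar B$ is the average of $\Pi_x\nabla F_{n,j}|_{\sN_x}$ over the segment from $x+\nu_n$ to $y$. It is continuous in $y$ and has a bounded inverse. This proves (A3).

Finally, Brouwer's theorem gives a solution of (\ref{fp}) with $|\nu|\le C_0\sigma u$ for every $x\in\cL$. Hence, for $W=I$, every point of $\cL$ is within $\Delta_n$ of $\hat\cL$. Conversely, the distance from $x+\nu$ to $\cL$ is $|\nu|$.
\end{proof}

\subsection{Proof of Proposition~\ref{const}}\label{sec-const}

We prove a stability property that is also needed later. For $(x,w,\epsilon)\in\cL\times\Sp\times[0,\infty]$, an $N\times d$ matrix $G$ and $s\in\R$, put
\begin{gather*}
\psi(q)=\frac\epsilon{1+\epsilon}A(x)\big(Gq-\tfrac12\Lambda[q]w\big)-\frac1{1+\epsilon}P_xq,\qquad M=1+|s|+\|G\|^2,\\
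\cE(s)=\{q:\ q^T\Lambda_wq\le2s\},\qquad\cV(s)=\psi(\cE(s)).
\end{gather*}
For small $\delta>0$ define an outer and an inner version of $\cV(s)$:
\begin{itemize}
\item $\cV^+_\delta(s)$ is the closed $\delta M$-neighborhood of $\cV(s+\delta M)$ in $\sN_x$.
\item $\cV^-_\delta(s)$ is empty if $M>1/\delta$. Otherwise it consists of the points $\psi(q)$ with $q\in\cE(s-\delta)$ for which the $k$th singular value of $\nabla\psi(q)$ is at least $\delta$.
\end{itemize}
Taking $G=G_w$, put
\[
c^\pm_\delta(x,w,\epsilon)=\frac{\sqrt{\det\Lambda_w}}{(2\pi)^{d/2}}\int_\R e^{-s\pm\delta|s|}\,\E\vol\cV_\delta^\pm(s)\,ds .
\]
Define $c_0$ in the same way from $e^{-s}$ and $\cV(s)$. Then $c_0=(1+\epsilon)^{-k}\cC_\epsilon$ for finite $\epsilon$, and $c^-_\delta\le c_0\le c^+_\delta$.

\begin{lemma}\label{stable}
The function $c_0$ is continuous, and $c^\pm_\delta\to c_0$ uniformly as $\delta\downarrow0$.
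\end{lemma}

\begin{proof}
By compactness it suffices to show that $c^\pm_{\delta_i}(x_i,w_i,\epsilon_i)\to c_0(x,w,\epsilon)$ whenever $\delta_i\to0$ and $(x_i,w_i,\epsilon_i)\to(x,w,\epsilon)$. Identify the normal spaces with $\R^k$ by a continuous orthonormal frame. Fix $\Gamma$ and $s$. Then $G_{w_i}\to G_w$, so the coefficients of the polynomial maps $\psi_i$ converge to those of $\psi$.

The outer sets eventually lie in any given neighborhood of the compact set $\cV(s)$. So the upper limit of their volumes is at most $\vol\cV(s)$.

Next let $p=\psi(q)$, where $q$ is interior to $\cE(s)$ and $\nabla\psi(q)$ has rank $k$. By the implicit function theorem, $p=\psi_i(q_i)$ for some $q_i\to q$. So $p$ eventually belongs to the inner sets. By Sard's theorem, such points $p$ cover almost all of $\cV(s')$ for every $s'<s$. By Fatou's lemma, the lower limit of the inner volumes is at least $\sup_{s'<s}\vol\cV(s')$. By monotonicity, this equals $\vol\cV(s)$ for all but countably many $s$.

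Finally, $\vol\cV^+_\delta(s)\le CM^k$ and $\|G_w\|\le C\|\Gamma\|$, and $\cV^+_\delta(s)$ is empty unless $s\ge-2\delta(1+\|G_w\|^2)$. Since $\Gamma$ is Gaussian, dominated convergence applies.
\end{proof}

(a) It remains to prove positivity. It suffices that, with positive probability, $\nabla\psi$ has rank $k$ at some point. Gaussian regression gives $\nabla Q_w(q_0)=\Gamma$ at $q_0=-\Lambda_w^{-1}\Gamma^Tw$. Hence
\[
\nabla\psi(q_0)=\frac\epsilon{1+\epsilon}A\Gamma-\frac1{1+\epsilon}P_x .
\]
For $\epsilon<\infty$ this has rank $k$ whenever $\Gamma$ is small.

For $\epsilon=\infty$, write $\sS\Gamma v=\mathcal T[v,\cdot,\cdot]$. Here $\mathcal T$ is the third derivative at $0$ of $\int K(\cdot-z')\,d\mathbb W(z')$, and by Lemma~\ref{cov} it has full support among symmetric 3-tensors. Take for $\mathcal T$ the third derivative of $y\mapsto\frac12|\Pi_xy|^2\,y^T\nabla f(x)$. By (\ref{dPi}),
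\[
A\Gamma v_i=-\sqrt f\,(g_i^T\nabla f)\,B^{-1}v_i\qquad(i>r).
\]
If $\nabla f(x)\ne0$, then $g_i^T\nabla f=\sum_{l\le r}(v_l^T\nabla f)^2/(\lambda_i-\lambda_l)<0$. So $A\Gamma$ has rank $k$ for this tensor and all nearby ones. This also shows that $A(x)$ maps onto $\sN_x$.

(b) The ellipsoid $P_x\cE(s)$ has volume $\kappa_k(2s)^{k/2}\det(\Lambda_w^{-1}|_{\sN_x})^{1/2}$, where $\kappa_k$ is the volume of the unit ball. Now use
\[
\int_0^\infty e^{-s}\kappa_k(2s)^{k/2}ds=(2\pi)^{k/2},\qquad\det\Lambda_w\,\det(\Lambda_w^{-1}|_{\sN_x})=\det(\Lambda_w|_{\sT_x}).
\]

(c) Here $AQ_w(q)=\mp\frac12\|A\|(q^T\Lambda_wq)\,\mathbf n_x$. Put $a=\alpha/\epsilon$ and $\rho=\sqrt{2s}$, and change variables linearly so that $\Lambda_w$ becomes the identity. Up to sign and the factor $(\mathbf n_x^T\Lambda_w^{-1}\mathbf n_x)^{1/2}$, the set in (\ref{C}) is the interval $\{q_1+|q|^2/(2a):|q|\le\rho\}$. Its length $l(\rho)$ is $2\rho$ for $\rho\le a$, and $(\rho+a)^2/(2a)$ for $\rho>a$. Therefore
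\[
\int_0^\infty e^{-s}l(\sqrt{2s})\,ds=\int_0^a2e^{-\rho^2/2}d\rho+\int_a^\infty\Big(1+\frac\rho a\Big)e^{-\rho^2/2}d\rho=\sqrt{2\pi}\,\chi(a).
\]
For $\epsilon=0$ the same integral equals $\sqrt{2\pi}$. \hfill$\square$

\subsection{Proof of Theorem~\ref{main}}\label{sec-main}

Passing to subsequences, we may assume that $h^2/(\sigma u)\to\kappa\in[0,\infty)$. We measure thresholds in units of $\sigma$, and use throughout that $h^{-r}(1+\epsilon)^k=e^{u^2/2}$.

\medskip\noindent{\bf Step 1: localization.} Put
\[
\tau(x,j)=|W(x)\nu_n(x,j)|/\sigma,\qquad\tau_0(x,v)=|W(x)\{\kappa m(x)+A(x)v\}| .
\]
By (A1), $\tau(x,uv)/u\to\tau_0(x,v)$ uniformly on $\cL\times\{|v|\le2\}$. Also $\nabla_j\tau(x,uv)\to\nabla_v\tau_0(x,v)$, uniformly where $\tau_0$ is bounded away from zero.

Let $t_0>0$ be the maximum of $\tau_0$ on $\cL\times\{|v|\le1\}$, and let $\cK$ be the compact set of maximizers. If $(x,w)\in\cK$, then $\nabla f(x)\ne0$. This follows from ({\bf F}3) if $\kappa=0$, and from ({\bf H}2) if $\kappa>0$. So $A(x)$ is onto and $\nabla_v\tau_0(x,w)\ne0$. It follows that
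\begin{equation}\label{lagrange}
|w|=1,\qquad\nabla_v\tau_0(x,w)=\gamma w,\qquad\gamma=\gamma(x,w):=|\nabla_v\tau_0(x,w)|\asymp1\qquad\text{on }\cK .
\end{equation}
By Proposition~\ref{const}(a), $c_0$ is bounded, and is bounded away from zero near $\cK$. In particular, for $0<\eta<1$,
\begin{equation}\label{tail}
\text{the part of (\ref{Psi}) with }|Z|>(1+\eta)u\text{ is at most }u^Ce^{-\eta u^2}.
\end{equation}
Hence $\Psi_n(\sigma t)\to0$ if $\liminf t/u>t_0$. If instead $\limsup t/u<t_0$, then $\tau(x,uv)>t$ on a fixed open set of pairs $(x,v)$ near $\cK$ with $|v|<1-c$. In that case $\Psi_n(\sigma t)\to\infty$.

Now let $t/u\to t_0$. By (\ref{lagrange}) we can choose $\eta=\eta_n\to0$, with $\eta\ge u^{-1/2}$, such that
\begin{equation}\label{eta}
\tau(x,j)\ge t-1\quad\Longrightarrow\quad|j|\ge(1-\eta)u .
\end{equation}
By compactness, there is a neighborhood $\cB$ of $\cK$ in $\cL\times\Sp$, of radius $o(1)$, that contains $(x,j/|j|)$ whenever
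\begin{equation}\label{Bdef}
\tau(x',j')\ge t-1,\qquad|j'|\le(1+\eta)u,\qquad|x-x'|\le h,\qquad|j-j'|\le\eta^{1/5}u
\end{equation}
for some $(x',j')$.

For $(x,w)\in\cK$, the function $a\mapsto\tau_0(x,aw)$ is convex, is less than $t_0$ on $[0,1)$, and has slope $\gamma$ at $1$. So for $(x,w)\in\cB$ there is $\varrho=\varrho(x,w)=u(1+o(1))$ such that $\tau(x,aw)-t$ has the sign of $a-\varrho$ for $0\le a\le2u$. Polar coordinates and (\ref{tail}) give
\begin{equation}\label{Psi2}
\Psi_n(\sigma t)=(1+o(1))\int_\cB\mu_nc_0\,dx\,dw+o(1),\qquad\mu_n=\frac{u^{N+r-2}}{(2\pi)^{N/2}}\,e^{(u^2-\varrho^2)/2}.
\end{equation}

In $\{|j|\le(1+\eta)u\}$ the level set $\{\tau=t\}$ is null. So by (\ref{tail}), any jump of $\Psi_n$ at $\sigma t$ is $o(1)$. Consequently, for each $\beta\in(0,\infty)$, the threshold $t=\inf\{t':\Psi_n(\sigma t')\le\beta\}$ satisfies $t/u\to t_0$ and $\Psi_n(\sigma t)\to\beta$. Both functions in the theorem are monotone in $t$. It therefore suffices to prove, for this threshold, that
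\begin{equation}\label{goal}
P(\Delta_n\le\sigma t)\to e^{-\beta}.
\end{equation}
Note that $\int_\cB\mu_n=O(1)$ by (\ref{Psi2}).

\medskip\noindent{\bf Step 2: the shape of high peaks.} Let $\cU'$ be the set of points within distance $1$ of $\cU/h$. It meets $O(u^ke^{u^2/2})$ unit cubes. Write $\|\cdot\|_{2,a}$ for the $C^2$ norm on the ball of radius $a$ about $0$. We claim that for a large constant $C_2$ the following hold w.h.p.
\begin{itemize}
\item[(a)] $|J|\le(1+\eta)u$ on $\cU'$.
\item[(b)] $|J(y/h)|<(1-\eta)u$ for all $y=x+\nu\in\cU$ with $x$ within $h$ of $\partial\cL$.
\item[(c)] Every $z\in\cU'$ with $|J(z)|\ge(1-\eta)u$ satisfies
\begin{equation}\label{shape}
\|J(z+\cdot)-R(\cdot)J(z)\|_{2,5}\le C_2\sqrt\eta\,u .
\end{equation}
\end{itemize}
On a unit cube, Borell's inequality gives
\begin{equation}\label{borell}
P(\sup|J|\ge a)\le e^{-(a-C)^2/2},\qquad a\ge C .
\end{equation}
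This yields (a), since $\eta u^2\ge u^{3/2}$. The set in (b) meets $O(hu^ke^{u^2/2})$ unit cubes after rescaling. So (b) fails with probability at most $he^{o(u^2)}\to0$.

For (c), use a lattice of mesh $1/u$. W.h.p.\ $|\nabla J|\le Cu$ near $\cU'$. So the lattice point $z_0$ nearest to $z$ has $|J(z_0)-J(z)|\le C$, and hence $|J(z_0)|\ge(1-2\eta)u$. The left side of (\ref{shape}) is at most
\[
\|J(z_0+\cdot)-R(\cdot)J(z_0)\|_{2,6}+C .
\]
This residual is independent of $J(z_0)$ and has Gaussian tails. By a union bound, the remaining probability that (c) fails is at most
\[
u^C\exp\big\{\tfrac12u^2-\tfrac12(1-2\eta)^2u^2-cC_2^2\eta u^2\big\},
\]
which tends to zero for large $C_2$. Let $\Omega_n$ be the event on which (a)--(c) and (A3) hold.

Call $z$ a \emph{peak} if $\nabla J(z)^TJ(z)=0$, $\big||J(z)|-u\big|\le\eta u$, and (\ref{shape}) holds. At a peak write
\[
j=J(z),\qquad w=j/|j|,\qquad G=\nabla J(z).
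\]
Then $w^TG=0$ and $\|G\|=O(\sqrt\eta\,u)$.

The function $v\mapsto|J(z+v)|^2/|j|^2$ has a critical point at $0$, and is within $O(\sqrt\eta)$ of $|R(v)w|^2$ in the norm $\|\cdot\|_{2,5}$. The latter function has Hessian $-2\Lambda_w$ at $0$ and is at most $1-c|v|^2$. So $z$ is the strict maximum of $|J|$ within distance $5$. Therefore \emph{distinct peaks are more than $5$ apart}. Taylor's formula and (\ref{shape}) also give
\begin{equation}\label{quad}
u\{J(z+q/u)-j\}=Gq-\tfrac12\Lambda[q]w+o(|q|^2),\qquad|q|\le\eta^{1/5}u .
\end{equation}

On $\Omega_n$, every $z'\in\cU/h$ with $|J(z')|\ge(1-\eta)u$ lies near a peak. Indeed, let $z$ maximize $|J|$ on the unit ball about $z'$. By (c) at $z'$ and Lemma~\ref{cov},
\begin{equation}\label{near}
|z-z'|=O(\eta^{1/4}),\qquad|J(z)-J(z')|=O(\sqrt\eta\,u).
\end{equation}
So $z$ is an interior maximum, and it is a peak by (a) and (c).

\medskip\noindent{\bf Step 3: which peaks produce a distant ridge point.} Consider a peak with $hz=x+\nu\in\cU$ and $(x,w)\in\cB$. Define its excess height and its relative position by
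\[
s=u\{|j|-\varrho(x,w)\},\qquad p=\frac{u\,\{\nu-\nu_n(x,j)\}}{h(1+\epsilon)}\in\sN_x .
\]
Use the notation $\psi$, $M$, $\cV^\pm_\delta$ of Section~\ref{sec-const} with these $x,w,G,s$. Fix a small $\delta>0$, and let $Y^\pm$ be the number of such peaks with $p\in\cV^\pm_\delta(s)$. We claim that on $\Omega_n$, for large $n$,
\begin{equation}\label{sandwich}
Y^-\ge1\quad\Longrightarrow\quad\Delta_n>\sigma t\quad\Longrightarrow\quad Y^+\ge1 .
\end{equation}

Work on $\Omega_n$. Let $y'=h(z+q/u)=x'+\nu'\in\cU$ with $|q|\le\eta^{1/5}u$, and let $j'=J(y'/h)$. The map $y\mapsto\nu$ has derivative $P_x+O(|\nu|)$, so
\[
|x'-x|\le Ch|q|/u,\qquad u(\nu'-\nu)/h=P_xq+o(|q|).
\]
By (A1) and (A2),
\[
\nu_n(x',j')-\nu_n(x,j)=\sigma\{A(x)+o(1)\}(j'-j)+o(\sigma|q|/u).
\]
Combining these with (\ref{quad}) gives
\begin{equation}\label{position}
\frac u{h(1+\epsilon)}\big\{\nu'-\nu_n(x',j')-e(y')\big\}=p-\psi(q)+o(M+|q|^2).
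\end{equation}

By (\ref{lagrange}), $\nabla_j\tau(x,\cdot)=\gamma\{w+o(1)\}$ on the segment from $\varrho w$ to $j'$. Moreover $\tau(x,\varrho w)=t$ and $j=\varrho w+sw/u$. By (A2) and ({\bf W}1), $\tau(x',j')-\tau(x,j')=o(|q|/u)$. Since $w^TG=0$, (\ref{quad}) now gives
\begin{equation}\label{level}
u\{\tau(x',j')-t\}/\gamma=s-\tfrac12q^T\Lambda_wq+o(M+|q|^2).
\end{equation}
If $y'\in\hat\cL$, then $|W(x')\nu'|/\sigma=\tau(x',j')+o(1/u)$ by (\ref{fp}).

Suppose that $\Delta_n>\sigma t$. Then some $y'\in\hat\cL$ has $\tau(x',j')\ge t-o(1/u)$. By (\ref{eta}) and (\ref{near}) there is a peak $z$ near $y'/h$. By (b) we have $x\in\cL$, so $hz\in\cU$, and by (\ref{Bdef}) we have $(x,w)\in\cB$. Now (\ref{level}) implies first $|q|^2=O(M)$, and then $q\in\cE(s+\delta M)$. The left side of (\ref{position}) vanishes, so $|p-\psi(q)|\le\delta M$. Hence $Y^+\ge1$.

Suppose that $Y^-\ge1$. Then some peak has $M\le1/\delta$ and $p=\psi(q_0)$, where $q_0\in\cE(s-\delta)$ and the $k$th singular value of $\nabla\psi(q_0)$ is at least $\delta$. Take a $k$-dimensional disc centered at $q_0$ and orthogonal to $\ker\nabla\psi(q_0)$. Its radius can be chosen, depending only on $\delta$, so that the disc lies in $\cE(s-\delta/2)$ and
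\[
|\psi(q)-p-\nabla\psi(q_0)(q-q_0)|\le\delta|q-q_0|/2
\]
on it. The corresponding points $y'$ lie in $\cU$, by (b) and because $p$ is bounded.

The error in (\ref{position}) is continuous in $q$ and is $o(1)$ on the disc. By Brouwer's theorem, the projection onto $\sN_x$ of the left side of (\ref{position}) vanishes at some point of the disc. The left side lies in $\sN_{x'}$, on which $P_x$ is injective, so it vanishes itself. Thus $y'\in\hat\cL$, and (\ref{level}) gives $|W(x')\nu'|>\sigma t$. This proves (\ref{sandwich}).

\medskip\noindent{\bf Step 4: first moments.} We use the Gaussian Kac--Rice formula (Armentano et al., 2023, Theorem 2.2). If $\Xi$ is a Gaussian field from an open subset of $\R^D$ to $\R^D$, with $C^1$ paths and nondegenerate marginals, then the expected number of its zeros in a Borel set is the integral over that set of
\[
\E\big(|\det\nabla\Xi(\zeta)|\ \big|\ \Xi(\zeta)=0\big)\,p_{\Xi(\zeta)}(0).
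\]
We apply it to $\Xi(z,j)=(J(z)-j,\ \nabla J(z)^Tj)$ for $j\ne0$.

Zeros may also be weighted by any nonnegative measurable function of $(z,j)$ and the path of $J$. To see this, apply the formula under the Gaussian laws obtained by tilting with $e^{\ell(J)}$, where $\ell$ is a finite linear combination of values of $J$. For each compact set of $(z,j)$, the two sides then define finite measures on path space with the same Laplace transform, so these measures coincide.

By Lemma~\ref{cov}, the density of $\Xi(z,j)$ at $0$ is
\[
(2\pi)^{-(N+d)/2}\,e^{-|j|^2/2}\,|j|^{-d}\,(\det\Lambda_w)^{-1/2}.
\]
Whenever (\ref{shape}) holds,
\[
|\det\nabla\Xi|=\big|\det\{\nabla^2(j^TJ)(z)+G^TG\}\big|=(1+o(1))\,|j|^{2d}\det\Lambda_w .
\]
Given $\Xi(z,j)=0$, the residual $J(z+\cdot)-R(\cdot)j$ is a centered Gaussian field whose law depends only on $w$. Its $C^2$ norm has bounded expectation, and its derivative at $0$ is distributed as $G_w$. In particular, (\ref{shape}) has conditional probability $1-o(1)$.

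Change variables from $(z,j)$ to $(x,p,w,s)$:
\[
dz\,dj=(1+o(1))\,e^{u^2/2}u^{-k}\,dx\,dp\cdot u^{N-2}\,dw\,ds,\qquad e^{-|j|^2/2}=e^{-\varrho^2/2}e^{-s+o(|s|)} .
\]
Integration over $p$ produces $\vol\cV_\delta^\pm(s)$. Therefore
\[
\E Y^+\le(1+o(1))\int_\cB\mu_nc^+_\delta .
\]
For $Y^-$, the variables $s$, $G$ and $p$ are bounded, and $\varrho\ge(1-\eta)u$ by (\ref{eta}). So the restrictions $hz\in\cU$ and $\big||j|-u\big|\le\eta u$ hold automatically if $\varrho\le(1+\eta/2)u$. The rest of $\cB$ contributes at most $u^Ce^{-\eta u^2/2}\to0$ to $\int_\cB\mu_n$. Therefore
\[
\E Y^-\ge(1+o(1))\int_\cB\mu_nc^-_\delta-o(1).
\]
By Lemma~\ref{stable} and (\ref{Psi2}),
\begin{equation}\label{means}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}|\E Y^\pm-\beta|=0 .
\end{equation}

\medskip\noindent{\bf Step 5: Poisson approximation.} Partition $\R^d$ into cubes of diameter $1$. Each cube contains at most one peak, so $Y^\pm=\sum_iI_i$ with $O(u^ke^{u^2/2})$ indicators $I_i$. Let $\mathcal N_i$ index the cubes within distance $12$ of cube $i$. Then $I_i$ is independent of $\{I_l:l\notin\mathcal N_i\}$. Under this condition, Theorem 1 of Arratia et al.\ (1989) gives
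\[
\big|P(Y^\pm=0)-e^{-\E Y^\pm}\big|\le\sum_i\sum_{l\in\mathcal N_i}\E I_i\,\E I_l+\sum_i\sum_{l\in\mathcal N_i\setminus\{i\}}\E I_iI_l .
\]
If $I_i=1$, then $\sup|J|\ge(1-\eta)u$ on cube $i$. By (\ref{borell}), this event has probability at most $e^{-(1-o(1))u^2/2}$. Two distinct cubes within distance $2$ cannot both contain a peak. For cubes farther apart, these events are independent. So the right side is at most $e^{-(1-o(1))u^2/2}\to0$.

Together with (\ref{sandwich}) and (\ref{means}), this proves (\ref{goal}). \hfill$\square$

\subsection{Proofs of Corollary~\ref{cor} and Theorem~\ref{explicit}}

By Theorem~\ref{main} and Step 1, $\Delta_n/(\sigma u)\to t_0$ in probability along every subsequence on which $h^2/(\sigma u)$ converges. This is the first assertion of the corollary. If $\kappa=0$, then $\tau_0$ is homogeneous in $v$, so $\gamma=t_0=s_*$ on $\cK$. Adding $s_*z/u$ to $t$ then adds $(z+o(1))/u$ to $\varrho$, and multiplies $\mu_n$ by $e^{-z}(1+o(1))$. The second assertion follows from (\ref{Psi2}).

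The assumptions of Theorem~\ref{explicit} imply those of Theorem~\ref{main}. They also give $\sigma u^3\to0$ and $h^2=o(\sigma/u)$. So by (A1),
\[
\tau(x,j)=|W(x)A(x)j|+o(1/u).
\]
Let $t\sim u$. Let $U_x$ be the projection onto a $k$-dimensional space containing the row space of $A(x)$. Then $|WAZ|\le|U_xZ|$, with equality for $x\in\cL_1$, and
\[
P(|U_xZ|>t)\sim(2\pi)^{-k/2}\,|\mathbb S^{k-1}|\,t^{k-2}e^{-t^2/2}.
\]
Given $|U_xZ|>t$, the vector $Z/t$ converges in law, with all moments, to the uniform distribution on the unit sphere of that space. For $x\notin\cL_1$, almost every $w$ on this sphere has $|WAw|<1$.

By Proposition~\ref{const}(a) and dominated convergence in $x$,
\[
\Psi_n(\sigma t)=(1+o(1))\,D_n\,t^{d-2}e^{-t^2/2}.
\]
Here a change of $t$ by $o(1/u)$ has no effect. Since $D_n\asymp e^{u^2/2}$, we have $\ell_n\sim u$. At the stated threshold the right side tends to $e^{-z}$, and Theorem~\ref{main} completes the proof. \hfill$\square$

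\subsection{Proof of Theorem~\ref{planar}}

Let $\zeta=\hat f-f$. Work on a compact neighborhood of the curves in ({\bf F}4). By Lemma~\ref{coupling} and the bandwidth conditions, w.h.p.
\[
\sup|\nabla\zeta|=O(\sigma hu+h^2)=o(\sigma/u),\qquad\sup\|\nabla^2\zeta\|^2=O(\sigma^2u^2)=o(\sigma/u).
\]
Since $V$ is Lipschitz and $\hat V\to V$ uniformly, Gronwall's inequality gives $\hat\X_{x_0}(t)-\X_{x_0}(t)\to0$, uniformly in $x_0\in\mathcal G$ and $|t|\le|\theta_{x_0}|+c$. The function $V^T\nabla f$ has a simple zero at time $\theta_{x_0}$ along $\X_{x_0}$. So $\hat\X_{x_0}$ meets a ridge point of $\hat f$ at a time $\theta_{x_0}+o(1)$. By ({\bf F}4) and compactness, all such meetings in this time interval occur at times $\theta_{x_0}+o(1)$. Hence $\hat\theta_{x_0}-\theta_{x_0}\to0$ uniformly.

We next bound the sideways drift of $\hat\X=\hat\X_{x_0}$. For $y$ near the curve $\X_{x_0}$, let $\varpi(y)$ be the arc length coordinate of the point where the integral curve of $V$ through $y$ meets $\cM$. This function is $C^2$, with uniform bounds, and $V^T\nabla\varpi=0$. So $\nabla^2f\,\nabla\varpi=\lambda_1\nabla\varpi$. Since $\nabla^2\hat f\,\hat V=\hat\lambda_2\hat V$, we have the exact identity
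\[
\nabla\varpi^T\frac d{dt}\nabla\zeta(\hat\X)=\nabla\varpi^T(\nabla^2\hat f-\nabla^2f)\hat V=(\hat\lambda_2-\lambda_1)\frac d{dt}\varpi(\hat\X).
\]
Both $\hat\lambda_2-\lambda_2$ and $\frac d{dt}\varpi(\hat\X)=\nabla\varpi^T(\hat V-V)$ are $O(\sup\|\nabla^2\zeta\|)$. Hence
\[
\frac d{dt}\varpi(\hat\X)=\frac{\nabla\varpi^T}{\lambda_2-\lambda_1}\,\frac d{dt}\nabla\zeta(\hat\X)+O\big(\sup\|\nabla^2\zeta\|^2\big).
\]
The coefficient $\nabla\varpi/(\lambda_2-\lambda_1)$ is $C^1$. Integration by parts therefore gives
\begin{equation}\label{drift}
|\varpi(\hat\X(t))-\varpi(x_0)|\le C\big(\sup|\nabla\zeta|+\sup\|\nabla^2\zeta\|^2\big)=o(\sigma/u).
\end{equation}

Let $\cL^-\subset\cL\subset\cL^+$ be obtained by shortening and lengthening the arcs of $\cL$ by a fixed small amount. Let $\Delta_n^\pm$ be the corresponding statistics with $W=I/\|A\|$. Put $x^*=\X_{x_0}(\theta_{x_0})$ and $\hat y=\hat\X_{x_0}(\hat\theta_{x_0})=x+\nu$. Then $\hat y\in\hat\cL^+$, so $|\nu|=O(\sigma u)$ by (A3).

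By (\ref{drift}), the integral curve of $V$ through $\hat y$ meets $\cM$ within $o(\sigma/u)$ of $x^*$. By transversality it does so within $O(\sigma u)$ of $\hat y$. Thus $|x-x^*|=O(\sigma u)$, and
\[
|\hat y-x^*|=\frac{|V(x)|}{|\mathbf n_x^TV(x)|}\,|\nu|+O(\sigma^2u^2)+o(\sigma/u).
\]
It follows that $|g(x^*)|\,|\hat y-x^*|=|\nu|/\|A(x)\|+o(\sigma/u)$.

Conversely, every $y\in\hat\cL^-$ lies in $\mathcal G$, and as a starting point it has $\hat\theta_y=0$. So w.h.p.
\[
\Delta_n^-/\sigma-o(1/u)\ \le\ T_n\ \le\ \Delta_n^+/\sigma+o(1/u).
\]
Apply Theorem~\ref{explicit} to $\cL^\pm$. By Proposition~\ref{const}(b) and (c), $D_n=2D_n'$ for each piece. The integrand of $D_n'$ is of order $1+\epsilon$ uniformly in $x$. So $D'_n(\cL^\pm)/D_n'(\cL)\to1$, uniformly in $n$, as $\cL^\pm$ tends to $\cL$. This proves the theorem. \hfill$\square$

\subsection{Proof of Theorem~\ref{flat}}

In this proof $\sigma=(nh^{d+4})^{-1/2}$ keeps its original meaning, and $\sigma'=\sigma h$. The assumptions give $h^2=O(\sigma'u)$ and $\sigma u^3\to0$.

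Lemmas~\ref{cov} and~\ref{stable} hold, with the same proofs, for the field $J$ built from $\nabla K$. The proof of Lemma~\ref{coupling} gives, w.h.p.,
\[
\nabla\hat f(y)-\nabla f_h(y)=\sigma'\sqrt{f(y)}\,\sS J(y/h)+O(\sigma'h^{1/(2d)}),\qquad\nabla^2\hat f-\nabla^2f=O(\sigma u).
\]
The map $A(x)$ is onto at every point. The new value of $\epsilon$ is $\sigma\to0$, so $c_0$ is bounded away from zero by Proposition~\ref{const}(b). Apart from these facts, Section~\ref{sec-main} uses only the bound on $\nu_n$ and (A1)--(A3), and it needs the error in (A1) only to be $o(1)$. It remains to check these properties with $\sigma'$ in place of $\sigma$.

The bound on $\nu_n$ and (A1) are immediate. The Lipschitz constant of $\nu_n$ in $x$ is $O(h^2+\sigma'u)=o(\sigma'/h)$, which is (A2).

For (A3), note that $B(x)=\Pi_x\nabla^2f(x)|_{\sN_x}$, and that $\nabla f(x+\nu)=\bar H\nu$ with $\bar H=\nabla^2f(x)+O(|\nu|)$. The estimated ridge equation at $y=x+\nu$ is
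\[
\Pi_x\,\Pi(\nabla^2\hat f(y))\,\{\bar H\nu+\nabla(\hat f-f)(y)\}=0 .
\]
It is equivalent to
\[
\nu=-\{B^{-1}\Pi_x+O(|\nu|+\sigma u)\}\,\nabla(\hat f-f)(y),
\]
with an error term that is continuous in $y$. Since $\nabla(\hat f-f)=O(\sigma'u)$, all solutions have $|\nu|=O(\sigma'u)$. On $\cU$ we have $|\nu|=O(h)$ and $\nabla(f_h-f)(y)=\nabla f_h(x)+O(h^3)$. So (\ref{fp}) holds with
\[
e=O\big((h+\sigma u)\sigma'u+h^3+\sigma'h^{1/(2d)}\big)=o(\sigma'/u).
\]
This proves (A3), and with it the theorem. \hfill$\square$

\bigskip
\noindent{\bf References.}
\begin{description}
\item Aldous, D. (1989): {\em Probability Approximations via the Poisson Clumping Heuristic.} Springer, New York.
\item Armentano, D., Aza\"is, J.-M. and Le\'on, J.R. (2023): On a general Kac--Rice formula for the measure of a level set. {\em arXiv:2304.07424.}
\item Arratia, R., Goldstein, L. and Gordon, L. (1989): Two moments suffice for Poisson approximations: the Chen--Stein method. {\em Ann. Probab.} {\bf 17}, 9--25.
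\item Bickel, P. and Rosenblatt, M. (1973): On some global measures of the deviations of density function estimates. {\em Ann. Statist.} {\bf 1}, 1071--1095.
\item Chen, Y.-C., Genovese, C.R. and Wasserman, L. (2015): Asymptotic theory for density ridges. {\em Ann. Statist.} {\bf 43}, 1896--1928.
\item Cram\'er, H. and Leadbetter, M.R. (1967): {\em Stationary and Related Stochastic Processes.} Wiley, New York.
\item Eberly, D. (1996): {\em Ridges in Image and Data Analysis.} Kluwer, Boston.
\item Genovese, C.R., Perone-Pacifico, M., Verdinelli, I. and Wasserman, L. (2014): Nonparametric ridge estimation. {\em Ann. Statist.} {\bf 42}, 1511--1545.
\item Koml\'os, J., Major, P. and Tusn\'ady, G. (1975): An approximation of partial sums of independent RV's, and the sample DF. I. {\em Z. Wahrsch. Verw. Gebiete} {\bf 32}, 111--131.
\item Ledoux, M. and Talagrand, M. (1991): {\em Probability in Banach Spaces.} Springer, Berlin.
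\item Lindgren, G. (1972): Local maxima of Gaussian fields. {\em Ark. Mat.} {\bf 10}, 195--218.
\item Qiao, W. (2021): Asymptotic confidence regions for density ridges. {\em Bernoulli} {\bf 27}, 946--975.
\item Qiao, W. (2023): Confidence regions for filamentary structures. {\em arXiv:2311.17831.}
\item Qiao, W. (2026): Stable density ridges: consistency and convergence of subspace constrained mean shift. {\em arXiv:2608.05112.}
\item Qiao, W. and Polonik, W. (2016): Theoretical analysis of nonparametric filament estimation. {\em Ann. Statist.} {\bf 44}, 1269--1297.
\item Qiao, W. and Polonik, W. (2018): Extrema of rescaled locally stationary Gaussian fields on manifolds. {\em Bernoulli} {\bf 24}, 1834--1859.
\item Qiao, W. and Polonik, W. (2025): Algorithms for ridge estimation with convergence guarantees. {\em J. Mach. Learn. Res.} {\bf 26}, 1--50.
\end{description}

\end{document}
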